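\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\begin{center}
{\bf\Large A short proof of terminal and persistent centrality in sublinear preferential attachment trees}

\vspace*{.2in}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Jog and Loh proved that a sublinear preferential attachment tree almost surely has a unique terminal centroid, and Banerjee and Bhamidi later showed that the centroid is persistent. Both proofs rest on the limit theory of Crump-Mode-Jagers (CMJ) branching processes. We give a short proof of both statements in which the only limit theorem quoted is Blackwell's renewal theorem. Each sample path of the population size solves a renewal equation, and a single variance computation shows that the forcing term is integrable. It follows that every vertex is matched in centrality by only finitely many others over the whole history of the tree. Persistence of the $K$ most central vertices and finite confidence sets for the root then take a few lines each.
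\end{abstract}

\section{Introduction}

Many networks grow by the arrival of new nodes that prefer to link to well-connected old ones. Preferential attachment trees are the basic model of such growth: each newcomer picks its parent with probability proportional to a function $f$ of the parent's number of children. It is natural to ask whether the center of such a tree settles down, and whether it reveals where the tree began. Bubeck, Devroye, and Lugosi~\cite{BDL} showed that for uniform and linear attachment, a bounded number of the most central vertices contains the root with probability close to one. For the same models, Jog and Loh~\cite{JL18} showed that the centroid changes only finitely often.

These arguments use the linearity of $f$. For sublinear $f$, Jog and Loh~\cite{JL17} embedded the tree in a CMJ process and proved that there is a unique \emph{terminal centroid}, a vertex that eventually beats each fixed competitor. Their proof imports three theorems on the normalized population size: $L^2$ convergence~\cite{JN}, almost sure convergence~\cite{Nerman}, and continuity of the limit law~\cite{BG}. It then applies a Hoeffding bound and the Borel-Cantelli lemma to a set of candidate vertices. Banerjee and Bhamidi~\cite{BB} proved the stronger statement that the $K$ most central vertices are eventually constant, for a wider class of functions $f$. In addition to the CMJ limit theorem, their proof uses an exponential rate of convergence and a tail bound for the supremum of the normalized population.

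Our contribution is a simpler proof of these results for sublinear trees. It uses no limit theorem for branching processes and no rate of convergence. There are two steps. First, we apply the renewal theorem to the population size itself, path by path, rather than to its mean. This gives almost sure convergence and a square-integrable supremum at the same time. Second, we sum the squares of these suprema over all subtrees. The sum is finite, so only finitely many vertices ever compete with a given one.

Several ingredients have precedents. The continuous time embedding goes back to Athreya and Karlin~\cite{AK}, and was applied to these trees by Rudas, T\'oth, and Valk\'o~\cite{RTV}. Writing a counting process as the solution of a renewal equation with centered noise is standard for Hawkes processes~\cite{BDHM}; see~\cite[Section 5.4]{Zhu} for the supercritical case, and Xu~\cite{Xu} for stochastic Volterra equations for CMJ processes. Orthogonal sums indexed by individuals are a standard tool for CMJ processes~\cite{JN,IKM}, and the use of monotonicity to pass from an integrated estimate to almost sure convergence is found in Harris~\cite[Chapter VI]{Harris}. The comparison of two vertices through their subtrees follows~\cite{JL17}, and the relevance of the supremum to persistence was recognized in~\cite{BB}. We prove each of these in the form needed.

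Section~\ref{sec:prelim} sets up the model and states the growth theorem. Section~\ref{sec:terminal} proves terminal and persistent centrality, Section~\ref{sec:root} treats the root, and Section~\ref{sec:disc} comments on the hypotheses. The growth theorem is proved in Appendix~\ref{app:cmj}, and one fact about finite trees in Appendix~\ref{app:trees}.

\medskip
\textbf{Notation:} For a tree $T$, let $V(T)$ be its vertex set and $|T|$ its size. For distinct $u,v\in V(T)$, let $(T,u)_{v\downarrow}$ be the subtree of vertices whose path to $u$ contains $v$. Every vertex counts as its own ancestor and descendant. Functions of time vanish on $(-\infty,0)$, and $(g*\nu)(t)=\int g(t-s)\,\nu(ds)$.

\section{Preliminaries}\label{sec:prelim}

\begin{definition}[Preferential attachment tree]
Let $T_1$ be a single vertex $v_1$, the root. Given $T_n$, obtain $T_{n+1}$ by adding a vertex $v_{n+1}$, whose parent is chosen so that a vertex with $i$ children has weight $f(i)$. The trees are \emph{sublinear} if $f$ is nondecreasing, $f\not\equiv1$, and for some $\alpha\in(0,1)$,
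\[
1\le f(i)\le (i+1)^\alpha\qquad\text{for all } i\ge0.
\]
\end{definition}

We fix a sublinear $f$ and construct the trees in continuous time. Label the vertices by finite words of positive integers, so that the root is the empty word $\varnothing$ and the $k$th child of $v$ is $v\cdot k$. Sums over $v$ range over all words. Give each $v$ a sequence of \emph{clocks} $E_{v,0},E_{v,1},\dots$, where $E_{v,i}$ is exponential with rate $f(i)$ and all clocks are independent. Put
\[
\sigma_{v,k}=E_{v,0}+\dots+E_{v,k-1},\qquad \xi_v(t)=\#\{k\ge1:\sigma_{v,k}\le t\},
\]
and define birth times by $b_\varnothing=0$ and $b_{v\cdot k}=b_v+\sigma_{v,k}$. Thus $b_v$ depends only on the clocks of the ancestors of $v$ other than $v$.

\begin{definition}[CMJ process]
Let $T(t)$ be the tree of vertices with $b_v\le t$, and let $Z(t)=|T(t)|$. Let $N_v(t)$ be the number of descendants of $v$ in $T(t)$.
\end{definition}

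The following theorem contains everything we need about this process.

\begin{theorem}\label{thm:growth}
The constant $\Lambda:=\sum_v\E[e^{-2b_v}]$ is finite, and there is $\theta\in(1,2)$ such that:
\begin{enumerate}
\item[(i)] $S:=\sup_{t\ge0}e^{-\theta t}Z(t)$ satisfies $\E[S^2]<\infty$;
\item[(ii)] $e^{-\theta t}Z(t)$ converges almost surely to a random variable $W$;
\item[(iii)] $W>0$ almost surely, and the law of $W$ has no atoms.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:cmj}. In particular, $Z(t)$ is finite and tends to infinity. By the lack of memory of the exponential law, a vertex with $i$ children gives birth at rate $f(i)$. The successive states of $T(t)$ therefore have the law of $\{T_n\}$, and we identify the two.

For each $v$, the process $t\mapsto N_v(b_v+t)$ is a copy of $Z$ built from the clocks of the descendants of $v$. Let $(W_v,S_v)$ be the corresponding copy of $(W,S)$. Almost surely, for all $v$,
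\begin{equation}\label{eq:subtree}
\lim_{t\to\infty}e^{-\theta t}N_v(t)=e^{-\theta b_v}W_v>0,\qquad \sup_{t\ge0}e^{-\theta t}N_v(t)=e^{-\theta b_v}S_v.
\end{equation}
Moreover, $(W_v,S_v)$ is independent of the family consisting of $b_v$ and the birth times of all non-descendants of $v$.

\section{Terminal centrality}\label{sec:terminal}

For $u\in V(T)$, let
\[
\psi_T(u)=\max_{v\in V(T)\setminus\{u\}}|(T,u)_{v\downarrow}|
\]
be the size of the largest component of $T-u$, with $\psi_T(u)=0$ if $|T|=1$. A \emph{centroid} of $T$ is a minimizer of $\psi_T$. We abbreviate $\psi_{T(t)}$ to $\psi_t$.

\begin{definition}
A vertex $v^*$ is a \emph{terminal centroid} if for each vertex $u\ne v^*$ we have $\psi_{T_n}(v^*)<\psi_{T_n}(u)$ for all $n$ beyond some time, which may depend on $u$. It is a \emph{persistent centroid} if it is the only centroid of $T_n$ for all large $n$.
\end{definition}

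A persistent centroid is terminal, and there cannot be two terminal centroids. The next theorem therefore contains the main result of~\cite{JL17}.

\begin{theorem}\label{thm:main}
Almost surely, a sublinear preferential attachment tree has a persistent centroid. In particular, it has a unique terminal centroid.
\end{theorem}

The proof has two steps: any two vertices are eventually ordered, and only finitely many vertices need to be compared.

\begin{lemma}\label{lem:pair}
Almost surely, for all distinct $u$ and $v$, either $\psi_t(u)<\psi_t(v)$ for all large $t$, or $\psi_t(v)<\psi_t(u)$ for all large $t$.
\end{lemma}

\begin{proof}
There are countably many pairs, so fix one, named so that $v$ is not an ancestor of $u$. Once both are born, $|(T(t),u)_{v\downarrow}|=N_v(t)$. The opposite subtree has size
\[
A(t):=|(T(t),v)_{u\downarrow}|=
\begin{cases}
N_u(t)&\text{if $u$ is not an ancestor of $v$},\\
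Z(t)-N_c(t)&\text{if $v$ descends from the child $c$ of $u$}.
\end{cases}
\]
By~\eqref{eq:subtree}, $e^{-\theta t}A(t)$ converges to a limit $X$. Since $A(t)$ counts only non-descendants of $v$, the pair $(X,b_v)$ is independent of $W_v$. As $W_v$ has no atoms, $X\ne e^{-\theta b_v}W_v$ almost surely. Hence $A(t)-N_v(t)$ is eventually positive or eventually negative, and Lemma~\ref{lem:tree} in Appendix~\ref{app:trees} gives the claim.
\end{proof}

Call $u$ a \emph{rival} of $v$ if $\psi_t(u)\le\psi_t(v)$ at some time $t$ when both are present. Note that $v$ is a rival of itself.

\begin{lemma}\label{lem:rivals}
Almost surely, every vertex has finitely many rivals.
\end{lemma}

\begin{proof}
By independence and $\theta>1$,
\begin{equation}\label{eq:squares}
\E\Big[\sum_u\big(e^{-\theta b_u}S_u\big)^2\Big]=\E[S^2]\sum_u\E[e^{-2\theta b_u}]\le\Lambda\,\E[S^2]<\infty.
\end{equation}
So the sum inside the first expectation is almost surely finite.

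Fix $v$, and let $c,c'$ be its first two children. By~\eqref{eq:subtree}, there are random $\eta>0$ and $t_0<\infty$ such that $\min\{N_c(t),N_{c'}(t)\}\ge\eta e^{\theta t}$ for $t\ge t_0$. Suppose that $\psi_t(u)\le\psi_t(v)$ for some $t\ge t_0$. Then
\[
N_u(t)\;\ge\; Z(t)-\psi_t(u)\;\ge\; Z(t)-\psi_t(v)\;\ge\;\min\{N_c(t),N_{c'}(t)\}\;\ge\;\eta e^{\theta t}.
\]
The first inequality holds because the non-descendants of $u$, if any, form a component of $T(t)-u$. The third holds because each component of $T(t)-v$ avoids the descendants of $c$ or those of $c'$. Thus $e^{-\theta b_u}S_u\ge\eta$, which by~\eqref{eq:squares} is true for only finitely many $u$. All other rivals of $v$ lie in the finite tree $T(t_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F$ be the set of rivals of the root, which is finite by Lemma~\ref{lem:rivals}. By Lemma~\ref{lem:pair}, for all large $t$ the function $\psi_t$ puts $F$ in one fixed strict order. Let $v^*$ be its first element. For such $t$, every vertex $u$ of $T(t)$ outside $F$ satisfies $\psi_t(u)>\psi_t(v_1)\ge\psi_t(v^*)$. Hence $v^*$ is the only centroid of $T(t)$.
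\end{proof}

The same argument handles the $K$ most central vertices.

\begin{theorem}\label{thm:topK}
Almost surely, for every $K\ge1$ there are vertices $v_1^*,\dots,v_K^*$ such that for all large $n$ and all other $u\in V(T_n)$,
\[
\psi_{T_n}(v_1^*)<\dots<\psi_{T_n}(v_K^*)<\psi_{T_n}(u).
\]
\end{theorem}

\begin{proof}
Let $F$ be the finite set of vertices that are rivals of at least one of $v_1,\dots,v_K$. It contains these $K$ vertices. Let $v_1^*,\dots,v_K^*$ be the first $K$ elements in the eventual strict order of $F$. For large $t$, every vertex $u$ of $T(t)$ outside $F$ satisfies $\psi_t(u)>\max_{j\le K}\psi_t(v_j)\ge\psi_t(v_K^*)$.
\end{proof}

\section{Finite confidence set for the root}\label{sec:root}

Let $H^K_\psi(T_n)$ consist of the $\min\{K,n\}$ vertices with the smallest values of $\psi_{T_n}$, with ties broken arbitrarily. Jog and Loh~\cite{JL17} showed that this is an asymptotic confidence set for the root when $f(i)=(i+1)^\alpha$, using an estimate of the maximum degree. Explicit bounds on $K$ for general $f$ are given in~\cite{BB}. Lemma~\ref{lem:rivals} gives the qualitative statement for every sublinear $f$, and for all $n$ at once.

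\begin{theorem}\label{thm:root}
For every $\epsilon>0$ there is $K$ such that
\[
\Prob\big(v_1\in H^K_\psi(T_n)\text{ for all }n\ge1\big)\ge1-\epsilon.
\]
\end{theorem}

\begin{proof}
The event occurs whenever $v_1$ has at most $K$ rivals. By Lemma~\ref{lem:rivals}, the probability of this tends to $1$ as $K\to\infty$.
\end{proof}

\section{Discussion}\label{sec:disc}

The function $f$ enters the proof only through Lemma~\ref{lem:malthus} below, and its monotonicity is never used. What matters is that the Malthusian parameter $\theta$ exists and that $\E[\xi_\varnothing(t)^2]=O(e^{at})$ for some $a\in(\theta,2\theta)$. Sublinearity allows the choice $a=2$. For another $a$, one takes $\Lambda=\sum_v\E[e^{-ab_v}]$ and argues in the same way. By comparison with a birth process with affine rates, such an $a$ exists whenever $\limsup_i f(i)/i<\theta$. This is the growth condition of~\cite{BB}, and it includes uniform and linear attachment. (The model of~\cite{BB} starts from an edge and weights the root slightly differently.)

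The argument is qualitative. It does not give the bounds on the size of the confidence set or the exponential moments of $W$ obtained in~\cite{BB}. It also relies on second moments, so it does not replace Nerman's theorem~\cite{Nerman} for general CMJ processes.

\appendix

\section{Results on CMJ processes}\label{app:cmj}

\subsection{Preliminary results}

Let $\nu$ be a probability measure on $(0,\infty)$ with a density and a finite mean $m$, and let $U=\sum_{k\ge0}\nu^{*k}$. Blackwell's renewal theorem~\cite[Section XI.1]{Feller} says that for every $\delta>0$,
\begin{equation}\label{eq:blackwell}
\sup_{x\in\mathbb R}U\big((x,x+\delta]\big)<\infty
\qquad\text{and}\qquad
\lim_{x\to\infty}U\big((x,x+\delta]\big)=\frac{\delta}{m}.
\end{equation}
We use it through a deterministic lemma.

\begin{lemma}\label{lem:renewal}
Let $\theta>0$, and let $z:[0,\infty)\to[0,\infty)$ be such that $e^{\theta t}z(t)$ is nondecreasing. If $r:=z-z*\nu$ is integrable, then
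\[
\lim_{t\to\infty}z(t)=\frac1m\int_0^\infty r(s)\,ds
\qquad\text{and}\qquad
\sup_{t\ge0}z(t)\le C\int_0^\infty|r(s)|\,ds,
\]
where $C$ depends only on $\nu$ and $\theta$.
\end{lemma}

\begin{proof}
Iterating $z=r+z*\nu$ gives $z=r*U$. Indeed, the remainder $z*\nu^{*k}$ tends to zero because $z$ is locally bounded and $U$ is locally finite. By Fubini's theorem,
\[
J_\delta(t):=\frac1\delta\int_t^{t+\delta}z(y)\,dy=\frac1\delta\int_0^\infty r(s)\,U\big((t-s,t-s+\delta]\big)\,ds.
\]
By~\eqref{eq:blackwell} and dominated convergence, $J_\delta(t)\to\frac1m\int r$ as $t\to\infty$, and $J_\delta(t)\le C_\delta\int|r|$ for all $t$. Monotonicity gives
\[
e^{-\theta\delta}z(t)\le J_\delta(t)\le e^{\theta\delta}z(t+\delta).
\]
Take $\delta=1$ for the bound. Let $t\to\infty$ and then $\delta\to0$ for the limit.
\end{proof}

\subsection{Sublinear preferential attachment}

Let $\mu(t)=\E[\xi_\varnothing(t)]$. The associated measure $\mu(dt)$ is the sum of the laws of the $\sigma_{\varnothing,k}$, so it has a density. Its Laplace transform is
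\[
\rho(s)=\int_0^\infty e^{-st}\mu(dt)=\sum_{k\ge1}\E[e^{-s\sigma_{\varnothing,k}}]=\sum_{k\ge1}\prod_{i=0}^{k-1}\frac{f(i)}{s+f(i)}.
\]
As in~\cite{JL17}, we compare with uniform and linear attachment.

\begin{lemma}\label{lem:malthus}
We have $\E[\xi_\varnothing(t)^2]\le2e^{2t}$ and $\Lambda<\infty$. There is $\theta\in(1,2)$ such that $\nu(dt):=e^{-\theta t}\mu(dt)$ is a probability measure with finite mean.
\end{lemma}

\begin{proof}
For the rates $i+1$, the variable $\xi_\varnothing(t)+1$ is geometric with mean $e^t$, and so has second moment at most $2e^{2t}$. Lowering the rates to $f(i)$ only delays births, which gives the first bound.

The rates $1$ give $\mu(t)=t$ and $\rho(s)=1/s$. The rates $i+1$ give $\mu(t)=e^t-1$ and $\rho(s)=1/(s-1)$ for $s>1$. Our $f$ lies between these two and equals neither, so comparing the series term by term shows that $\rho(1)>1>\rho(2)$ and that $\rho$ is finite on $(1,\infty)$. Now $\rho$ is continuous on $(1,\infty)$, and $\rho(s)\uparrow\rho(1)$ as $s\downarrow1$. Hence $\rho(\theta)=1$ for some $\theta\in(1,2)$. The mean of $\nu$ is finite because $\rho$ is finite at a point below $\theta$. Finally, by independence, the words of length $k$ contribute $\rho(2)^k$ to $\Lambda$, so $\Lambda=1/(1-\rho(2))$.
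\end{proof}

\subsection{Proof of Theorem~\ref{thm:growth}}

Since $\E[Z(t)]\le\Lambda e^{2t}$, the population is almost surely finite at all times.

\medskip
\emph{The renewal equation.} Every vertex except the root has exactly one parent, so $Z(t)=1+\sum_v\xi_v(t-b_v)$. Also $\sum_v\mu(t-b_v)=(Z*\mu)(t)$. Subtracting, we obtain the pathwise identity
\begin{equation}\label{eq:pathwise}
Z(t)-(Z*\mu)(t)=1+R(t),\qquad R(t):=\sum_v\big[\xi_v(t-b_v)-\mu(t-b_v)\big].
\end{equation}
Fix $t$. Since $\xi_v$ is independent of $b_v$, the $v$th term of $R(t)$ has mean zero and second moment at most $2\,\E[e^{2(t-b_v)}]$. If $u\ne v$ and the word $u$ is no longer than $v$, then $\xi_v$ is independent of $(b_u,\xi_u,b_v)$, so the $u$th and $v$th terms are orthogonal. The series thus converges in $L^2$, with
\begin{equation}\label{eq:variance}
\E[R(t)]=0,\qquad \E[R(t)^2]\le2\Lambda e^{2t}.
\end{equation}

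\emph{Proof of (i) and (ii).} Put $z(t)=e^{-\theta t}Z(t)$ and $r(t)=e^{-\theta t}(1+R(t))$. Then~\eqref{eq:pathwise} reads $z-z*\nu=r$. By Minkowski's inequality, \eqref{eq:variance}, and $\theta>1$,
\[
\Big\|\int_0^\infty|r(t)|\,dt\Big\|_{L^2}\le\int_0^\infty e^{-\theta t}\big(1+\sqrt{2\Lambda}\,e^{t}\big)\,dt<\infty.
\]
Lemma~\ref{lem:renewal} therefore applies to almost every path. It gives (i), and it gives (ii) with $W=\frac1m\int_0^\infty r(t)\,dt$, where $m$ is the mean of $\nu$.

\medskip
\emph{Proof of (iii).} By Fubini's theorem and~\eqref{eq:variance}, $\E[W]=1/(\theta m)>0$. Hence $q:=\Prob(W=0)<1$. If $W=0$, then the two independent copies of $W$ belonging to the first two children of the root both vanish. So $q\le q^2$, which forces $q=0$.

Finally, let $E=E_{\varnothing,0}$ be the time of the first birth. The process $t\mapsto Z(E+t)$ is a function of the other clocks. Thus
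\[
W=e^{-\theta E}W',\qquad\text{where } W'=\lim_{t\to\infty}e^{-\theta t}Z(E+t)
\]
is positive and independent of $E$. Since $E$ has a density, conditioning on $W'$ shows that $W$ has no atoms. \qed

\section{A useful result on trees}\label{app:trees}

The following is one direction of a lemma from~\cite{JL17}.

\begin{lemma}\label{lem:tree}
Let $u\ne v$ be vertices of a finite tree $T$. If $|(T,v)_{u\downarrow}|>|(T,u)_{v\downarrow}|$, then $\psi_T(u)<\psi_T(v)$.
\end{lemma}

\begin{proof}
Write $n=|T|$, $a=|(T,v)_{u\downarrow}|$, and $b=|(T,u)_{v\downarrow}|$. The two subtrees are disjoint, so $a\le n-b$. The component of $T-u$ containing $v$ has $n-a$ vertices, and every other component has at most $a-1$. The component of $T-v$ containing $u$ has $n-b$ vertices. Since $a>b$,
\[
\psi_T(u)\le\max\{n-a,\;a-1\}<n-b\le\psi_T(v).\qedhere
\]
\end{proof}

\end{document}
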